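\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\newcommand{\Int}{\mathit{int}}
\newcommand{\Cl}{\mathit{cl}}
\newcommand{\val}[1]{\llbracket #1 \rrbracket}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ELK}{\mathsf{EL}_{K,\Box}}
\newcommand{\EL}{\mathsf{EL}_{K,\Box,B}}
\newcommand{\SEL}{\mathsf{SEL}_{K,\Box,B}}
\newcommand{\KD}{\mathsf{KD45}_{B}}

\title{Truth Tables and Topology for Knowledge, Knowability, and Belief}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bjorndahl and \"Ozg\"un axiomatize a logic of knowledge, knowability, and
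belief over topological subset spaces, in which a proposition is believed
when its interior is dense. We give a short, self-contained proof of their
completeness theorem. The worlds of our countermodel are the consistent rows
of one truth table, and a set of rows is open when it provably implies its
own knowability. A single lemma then interprets both knowledge and
knowability. The proof needs no maximal consistent sets, no translation
between languages, and no earlier completeness theorem for a modal logic.
The same construction yields their completeness theorems for the belief
fragment and for four weaker systems, with a finite countermodel in every
case.
\end{abstract}

\section{Introduction}

How much of belief can be explained in terms of knowledge? Stalnaker
\cite{Sta} showed that a few principles linking the two attitudes suffice to
define the first from the second. Topology offers a way to read such
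principles as claims about evidence: open sets are the possible pieces of
evidence, and, following Baltag et al.~\cite{BBOS16}, a proposition is
believed when the evidence supporting it is dense.

Bjorndahl and \"Ozg\"un \cite{BO17,BO20} combine these ideas with a
distinction between what is \emph{known} and what is \emph{knowable}. Their
main theorem states that the resulting trimodal system $\SEL$ is sound and
complete for topological subset models. They prove it by reduction. Belief is
shown to be definable and is eliminated from the language, and what remains
is covered by a completeness theorem of Bjorndahl \cite{Bjo}, itself proved
with a canonical model of maximal consistent sets. The pure logic of belief,
and the weaker systems in which belief cannot be eliminated, require further
arguments.

We replace all of this with one finite construction. Given an unprovable
formula, write down the truth table for its subformulas and a few auxiliary
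formulas, and discard the inconsistent rows. Every set $A$ of rows is then
itself a formula, namely the disjunction of its members, so we may ask
whether $A \to \Box A$ is provable. The sets for which it is provable form
the topology. Nothing has to be extended to a maximal set, and the modal
steps of the truth lemma can be read off the axioms.

The finiteness of the table also does the work for the weaker systems. Among
the open sets that the agent believes there is a least one, and this is the
doxastic range that their semantics calls for. Each additional axiom then
takes a few lines. The devices involved are classical, above all McKinsey's
finite closure algebras \cite{McK}; we discuss them, and compare our proof
with earlier ones, in Section \ref{sec:dis}.

Section \ref{sec:pre} recalls the systems and their models and establishes
soundness. Section \ref{sec:str} builds the finite model and proves the main
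theorem, followed by its analogue for the belief fragment. Section
\ref{sec:wea} treats the weaker systems, and Section \ref{sec:dis} closes
with a discussion of related work.

\section{Logics and Models} \label{sec:pre}

Formulas of $\cL_{K,\Box,B}$ are built from a countable set of primitive
propositions using $\lnot$, $\land$, and the modalities $K$ (knowledge),
$\Box$ (knowability), and $B$ (belief). The fragment with $B$ as its only
modality is $\cL_B$. The other Boolean connectives are abbreviations, and
$\Diamond$ stands for $\lnot\Box\lnot$.

\subsection{The systems}

Table \ref{tbl:axs} lists the axiom schemes, with the names used in
\cite{BO17}.

\begin{table}[htp]
\centering
\begin{tabular}{ll@{\qquad\qquad}ll}
\toprule
(K$_\star$) & ${\star}(\phi\to\psi)\to({\star}\phi\to{\star}\psi)$
  & (KI) & $K\phi\to\Box\phi$\\
(D$_\star$) & ${\star}\phi\to\lnot{\star}\lnot\phi$
  & (sPI) & $B\phi\to KB\phi$\\
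(T$_\star$) & ${\star}\phi\to\phi$
  & (KB) & $K\phi\to B\phi$\\
(4$_\star$) & ${\star}\phi\to{\star}{\star}\phi$
  & (RB) & $B\phi\to B\Box\phi$\\
(5$_\star$) & $\lnot{\star}\phi\to{\star}\lnot{\star}\phi$
  & (wF) & $B\phi\to\Diamond\phi$\\
(Nec$_\star$) & from $\phi$ infer ${\star}\phi$
  & (CB) & $B(\Box\phi\lor\Box\lnot\Box\phi)$\\
\bottomrule
\end{tabular}
\caption{Schemes and a rule for a modality $\star$, and the linking schemes}
\label{tbl:axs}
\end{table}

Every system contains classical propositional logic with modus ponens. The
system $\mathsf{S4}_\star$ adds (K$_\star$), (T$_\star$), (4$_\star$), and
(Nec$_\star$), and $\mathsf{S5}_\star$ adds (5$_\star$) as well. The system
$\KD$, in the language $\cL_B$, has (K$_B$), (D$_B$), (4$_B$), (5$_B$), and
(Nec$_B$). Finally,
\[
\begin{array}{rcl}
\ELK &=& \mathsf{S5}_K+\mathsf{S4}_\Box+\text{(KI)},\\
\EL  &=& \ELK+\text{(K$_B$)}+\text{(sPI)}+\text{(KB)}+\text{(RB)},\\
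\SEL &=& \EL+\text{(wF)}+\text{(CB)}.
\end{array}
\]
In $\EL$ the rule (Nec$_B$) follows from (Nec$_K$) and (KB). So in each
system every modality $\star$ is \textbf{normal}: it commutes with finite
conjunctions, and $\vdash\alpha\to\beta$ implies
$\vdash{\star}\alpha\to{\star}\beta$. In particular, provably equivalent
formulas are interchangeable.

\subsection{Topological subset models}

A \textbf{topological subset model} $(X,\cT,v)$ is a nonempty topological
space with a valuation $v$ assigning a subset of $X$ to each primitive
proposition. We write $\Int$ and $\Cl$ for interior and closure. Formulas are
evaluated at a point $x$ of an open set $U$, the \textbf{epistemic range}. A
set $A$ is \textbf{dense in} an open set $V$ if $V\subseteq\Cl(A)$, that is,
if $A$ meets every nonempty open subset of $V$.

There are three semantics in \cite{BO17}. None of their clauses changes the
range, and they differ only in which subsets of $U$ count as believed. We can
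therefore treat them together. Given a family $\cB$ of subsets of $U$, define
the \textbf{extension} $\val{\phi}\subseteq U$ by
\begin{gather*}
\val{p}=U\cap v(p),\qquad
\val{\lnot\phi}=U\setminus\val{\phi},\qquad
\val{\phi\land\psi}=\val{\phi}\cap\val{\psi},\qquad
\val{\Box\phi}=\Int\val{\phi},\\[2pt]
\val{K\phi}=\begin{cases}U&\text{if }\val{\phi}=U,\\
\emptyset&\text{otherwise,}\end{cases}
\qquad\qquad
\val{B\phi}=\begin{cases}U&\text{if }\val{\phi}\in\cB,\\
\emptyset&\text{otherwise.}\end{cases}
\end{gather*}
A formula is true at $x\in U$ when $x$ lies in its extension. For open
$V\subseteq U$, let
\[
\cD_V=\{A\subseteq U : \Int(A)\text{ is dense in }V\}.
\]
The \textbf{dense-interior semantics}, which is the one intended for $\SEL$,
takes $\cB=\cD_U$. The other two appear in Section \ref{sec:wea}.

Call $\cB$ \textbf{admissible} if it contains $U$ and is closed under finite
intersections, supersets within $U$, and interiors. The family $\cD_V$ is
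admissible, and it contains every open subset of $U$ that is dense in $U$.
Only intersections need comment. If $A,C\in\cD_V$ and $O$ is a nonempty open
subset of $V$, then $O\cap\Int(A)$ is another such set, so it meets
$\Int(C)$. Thus $O$ meets $\Int(A\cap C)$.

\begin{lemma} \label{lem:snd}
If $\cB$ is admissible, then every theorem of $\EL$ has extension $U$. This
remains true when the system is extended by any of the following:
\emph{(D$_B$)}, provided $\emptyset\notin\cB$; \emph{(wF)}, provided every
member of $\cB$ is dense in $U$; and \emph{(CB)}, provided $\cB$ contains
every open subset of $U$ that is dense in $U$.
\end{lemma}

\begin{proof}
The modality $K$ quantifies over all of $U$, and $\Int$ is an interior
operator on the subsets of $U$ with $\Int(U)=U$. This gives the axioms of
$\ELK$ and shows that the rules preserve having extension $U$.

Write $A=\val{\phi}$ and $C=\val{\psi}$. If $\cB$ contains $A$ and
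$(U\setminus A)\cup C$, then it contains their intersection, and hence $C$;
this is (K$_B$). Scheme (sPI) holds because $\val{B\phi}$ is $U$ or
$\emptyset$, (KB) because $U\in\cB$, and (RB) because $\cB$ is closed under
interiors.

For (D$_B$), if $\cB$ contains $A$ and $U\setminus A$, it contains
$\emptyset$. For (wF), if $A$ is dense in $U$, then
$\val{\Diamond\phi}=U\setminus\Int(U\setminus A)=U$. For (CB), put
$O=\Int(A)$. The extension of $\Box\phi\lor\Box\lnot\Box\phi$ is the open set
$O\cup\Int(U\setminus O)$. It is dense in $U$, since an open subset of $U$
either meets $O$ or lies in $\Int(U\setminus O)$.
\end{proof}

\section{The Strong System} \label{sec:str}

Our aim is the main theorem of \cite{BO17}.

\begin{theorem} \label{thm:main}
A formula of $\cL_{K,\Box,B}$ is provable in $\SEL$ if and only if, under the
dense-interior semantics, it is true at every point of every epistemic range
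in every topological subset model.
\end{theorem}

\subsection{The finite model} \label{sec:mod}

Let $\vdash$ denote provability in $\EL$ extended by any selection of
(D$_B$), (wF), and (CB), and fix a formula $\phi$ with $\nvdash\phi$. Let
$\Sigma$ consist of the subformulas of $\phi$ together with $\Box\psi$,
$\lnot\Box\psi$, and $\Box\lnot\Box\psi$ for each subformula $B\psi$ of
$\phi$. This set is finite and closed under subformulas.

A \textbf{row} is a conjunction that chooses one of $\sigma$ and
$\lnot\sigma$ for each $\sigma\in\Sigma$, in some fixed order. Let $X$ be the
set of \emph{consistent} rows, those whose negations are unprovable. For
$\sigma\in\Sigma$, let $|\sigma|$ be the set of rows in $X$ that choose
$\sigma$.

We read each set $A\subseteq X$ also as a formula, the disjunction of its
members (so $\emptyset$ is $\bot$). By propositional logic, distinct rows are
incompatible and $\vdash X$. Hence, up to provable equivalence, complement,
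intersection, and union are negation, conjunction, and disjunction, and
$|\sigma|$ is $\sigma$. Since the members of $X$ are consistent, only the
empty set is refutable, and so
\begin{equation} \label{eq:inc}
\vdash A\to C \quad\text{iff}\quad A\subseteq C
\qquad\qquad(A,C\subseteq X).
\end{equation}
We use this dictionary freely. It gives, for example,
$|\lnot\psi|=X\setminus|\psi|$ and $|\psi\land\chi|=|\psi|\cap|\chi|$
whenever these formulas are in $\Sigma$.

Call a formula $\alpha$ \textbf{$\star$-stable} if
$\vdash\alpha\to{\star}\alpha$. By normality, finite conjunctions and
disjunctions of $\star$-stable formulas, including $\top$ and $\bot$, are
$\star$-stable. As $X$ is finite, \emph{the $\Box$-stable subsets of $X$ form
a topology} $\cT$. Put $v(p)=|p|$ for $p\in\Sigma$ and $v(p)=\emptyset$
otherwise.

Since $\nvdash\phi$, there is a row $a\in X\setminus|\phi|$. Let $U$ be the
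set of rows in $X$ that agree with $a$ on all formulas of the form $K\psi$ or
$B\psi$ in $\Sigma$. Thus $a\in U$, and each of the sets $|K\psi|$ and
$|B\psi|$ either contains $U$ or is disjoint from it.

\begin{lemma} \label{lem:stb}
\begin{enumerate}
\item[(a)] $U$ is $K$-stable, $\Box$-stable, and $B$-stable. In particular,
it is open.
\item[(b)] If $\star$ is $K$ or $\Box$ and ${\star}\psi\in\Sigma$, then
$|{\star}\psi|$ is the largest $\star$-stable subset of $|\psi|$. In
particular, $|\Box\psi|=\Int|\psi|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The formulas $K\psi$ and $\lnot K\psi$ are $K$-stable by (4$_K$) and
(5$_K$). So are $B\psi$ and $\lnot B\psi$, because $B\psi$ is equivalent to
$KB\psi$ by (sPI) and (T$_K$). As $U$ is equivalent to a conjunction of such
formulas, it is $K$-stable. Now apply (KI) and (KB).

(b) The set $|{\star}\psi|$ is $\star$-stable by (4$_\star$) and lies in
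$|\psi|$ by (T$_\star$). If $A\subseteq|\psi|$ is $\star$-stable, then
$\vdash A\to{\star}A$ and $\vdash{\star}A\to{\star}\psi$, so
$A\subseteq|{\star}\psi|$.
\end{proof}

This takes care of knowledge and knowability, and leaves one condition to
check for belief.

\begin{lemma} \label{lem:tru}
Let $\cB$ be a family of subsets of $U$ such that, for every $B\psi\in\Sigma$,
\begin{equation} \label{eq:bel} \tag{$*$}
U\subseteq|B\psi| \quad\text{iff}\quad U\cap|\psi|\in\cB.
\end{equation}
Then $\val{\sigma}=U\cap|\sigma|$ for all $\sigma\in\Sigma$. In particular,
$\phi$ is false at $a$.
\end{lemma}

\begin{proof}
We use induction on $\sigma$; the primitive and Boolean cases are immediate.
By Lemma \ref{lem:stb},
$\val{\Box\psi}=\Int(U\cap|\psi|)=U\cap\Int|\psi|=U\cap|\Box\psi|$. When
$\sigma$ is $K\psi$ or $B\psi$, both $\val{\sigma}$ and $U\cap|\sigma|$ are
$U$ or $\emptyset$, so it suffices to show that $\val{\sigma}=U$ iff
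$U\subseteq|\sigma|$. For $B\psi$ this is \eqref{eq:bel}. For $K\psi$ it says
that $U\subseteq|\psi|$ iff $U\subseteq|K\psi|$, which holds by Lemma
\ref{lem:stb}(b) because $U$ is $K$-stable.
\end{proof}

\subsection{Completeness}

Let $B\psi\in\Sigma$ and let $V\subseteq U$ be open. By Lemma
\ref{lem:stb}, the interior of $U\cap|\psi|$ is $U\cap|\Box\psi|$, and the
largest open subset of $V$ that misses this interior is
$V\cap\Int|\lnot\Box\psi|=V\cap|\Box\lnot\Box\psi|$. Therefore
\begin{equation} \label{eq:den}
U\cap|\psi|\in\cD_V \quad\text{iff}\quad V\cap|\Box\lnot\Box\psi|=\emptyset.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Soundness is Lemma \ref{lem:snd}, since the members of $\cD_U$ are dense in
$U$. For completeness, suppose $\phi$ is not provable in $\SEL$ and build the
model above. By Lemma \ref{lem:tru} we need only check \eqref{eq:bel} for
$\cB=\cD_U$. By \eqref{eq:inc} and \eqref{eq:den}, that condition reads
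\[
\vdash U\to B\psi \quad\text{iff}\quad \vdash U\to\lnot\Box\lnot\Box\psi.
\]
From left to right, (RB) takes us from $B\psi$ to $B\Box\psi$, and (wF) from
there to $\lnot\Box\lnot\Box\psi$. Conversely, the right-hand side and
(T$_\Box$) give
$\vdash U\to((\Box\psi\lor\Box\lnot\Box\psi)\to\psi)$. Since $U$ is
$B$-stable,
\[
\vdash U\to B((\Box\psi\lor\Box\lnot\Box\psi)\to\psi),
\]
and (K$_B$) and (CB) yield $\vdash U\to B\psi$.
\end{proof}

If $B$ is deleted throughout, condition \eqref{eq:bel} is vacuous, and Lemmas
\ref{lem:snd}, \ref{lem:stb}, and \ref{lem:tru} prove Bjorndahl's soundness
and completeness theorem for $\ELK$ \cite{Bjo}.

\subsection{The belief fragment}

When $\Box$ is absent from the language we are free to choose the topology,
and four open sets are enough.

\begin{theorem} \label{thm:kd}
A formula of $\cL_B$ is provable in $\KD$ if and only if it is valid in all
topological subset models under the dense-interior semantics.
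\end{theorem}

\begin{proof}
For soundness, (K$_B$) and (D$_B$) hold by Lemma \ref{lem:snd}. The rule
(Nec$_B$) and the schemes (4$_B$) and (5$_B$) hold because $U\in\cD_U$ and
the extensions of $B\psi$ and $\lnot B\psi$ are $U$ or $\emptyset$.

For completeness, let $\vdash$ be provability in $\KD$, suppose
$\nvdash\phi$, and let $\Sigma$ be the set of subformulas of $\phi$. Define
$X$, $v$, $a$, and $U$ as in Section \ref{sec:mod}; this uses only
propositional logic. By (4$_B$) and (5$_B$), the set $U$ is $B$-stable.

Let $V$ be the intersection of all $A\subseteq X$ with $\vdash U\to BA$. One
such set is $U$, and there are finitely many, so $V\subseteq U$ and
$\vdash U\to BV$. Hence, for $B\psi\in\Sigma$, we have $U\subseteq|B\psi|$
iff $V\subseteq|\psi|$. Moreover $V\neq\emptyset$: otherwise
$\vdash U\to B\bot$, and (D$_B$) would refute the nonempty set $U$.

Give $X$ the topology $\{\emptyset,V,U,X\}$. Every nonempty open set contains
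$V$, so a subset of $U$ belongs to $\cD_U$ exactly when it contains $V$. Thus
\eqref{eq:bel} holds for $\cD_U$. The induction in Lemma \ref{lem:tru}, which
now has no cases for $K$ or $\Box$, shows that $\phi$ is false at $a$.
\end{proof}

\section{The Weaker Systems} \label{sec:wea}

For the systems below $\SEL$, Bjorndahl and \"Ozg\"un evaluate formulas at
\textbf{e-d scenarios} $(x,U,V)$, where $x\in U\in\cT$ and the
\textbf{doxastic range} $V$ is an open subset of $U$. A scenario is
\textbf{consistent} if $V\neq\emptyset$, and \textbf{dense} if $V$ is dense
in $U$. Their \textbf{e-d semantics} takes
\[
\cB=\{A\subseteq U : V\subseteq A\}.
\]
This family is admissible because $V$ is open.

The model of Section \ref{sec:mod} already contains a suitable doxastic
range. In that model, let $V$ be the intersection of all \emph{open} sets $O$
with $\vdash U\to BO$.

\begin{lemma} \label{lem:dox}
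The set $V$ is an open subset of $U$ with $\vdash U\to BV$. For every
$B\psi\in\Sigma$, we have $U\subseteq|B\psi|$ iff $V\subseteq|\psi|$.
\end{lemma}

\begin{proof}
There are finitely many sets $O$, and $U$ is one of them by Lemma
\ref{lem:stb}(a); with normality, this gives the first claim. If
$V\subseteq|\psi|$, then $\vdash BV\to B\psi$, so $U\subseteq|B\psi|$.
Conversely, if $\vdash U\to B\psi$, then by (RB) the open set $|\Box\psi|$ is
one of the sets $O$. Hence $V\subseteq|\Box\psi|\subseteq|\psi|$.
\end{proof}

\begin{theorem} \label{thm:ed}
Under e-d semantics, the theorems of $\EL$ are exactly the formulas true at
all e-d scenarios of all topological subset models. The same holds for
$\EL+\textup{(D$_B$)}$ with consistent scenarios, and for
$\EL+\textup{(wF)}$ with dense scenarios.
\end{theorem}

\begin{proof}
Soundness is Lemma \ref{lem:snd}. Given an unprovable $\phi$, Lemma
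\ref{lem:dox} supplies \eqref{eq:bel}, so $\phi$ is false at $(a,U,V)$. It
remains to see that this scenario is of the required kind.

With (D$_B$), the fact that $\vdash U\to BV$ forces $V\neq\emptyset$, as in
the proof of Theorem \ref{thm:kd}. With (wF), it gives
$\vdash U\to\lnot\Box\lnot V$. If $O\subseteq U$ is open and misses $V$, then
$\vdash O\to\Box O$ and $\vdash\Box O\to\Box\lnot V$. So $O$ is refutable,
and hence empty. Thus $V$ is dense in $U$.
\end{proof}

\subsection{Belief almost everywhere}

The third semantics of \cite{BO17}, which we call the
\textbf{almost-everywhere semantics}, also uses e-d scenarios. It counts
$A\subseteq U$ as believed when $V\setminus A$ is nowhere dense.

This family is just $\cD_V$. Indeed, a set is nowhere dense iff every
nonempty open set $O$ has a nonempty open subset disjoint from it. For
$V\setminus A$ it suffices to test $O\subseteq V$: an open set that misses
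$V$ passes trivially, and any other may be replaced by its intersection with
$V$. For $O\subseteq V$, the test says that $O$ meets $\Int(A)$.

\begin{theorem} \label{thm:cb}
Under the almost-everywhere semantics, the theorems of $\EL+\textup{(CB)}$
are exactly the formulas true at all e-d scenarios of all topological subset
models. The same holds for $\SEL$ with the scenarios in which $V=U$.
\end{theorem}

\begin{proof}
Since the believed sets form $\cD_V$, the second claim is Theorem
\ref{thm:main}, and soundness in the first is Lemma \ref{lem:snd}. For
completeness, take $V$ as in Lemma \ref{lem:dox} and let $B\psi\in\Sigma$.
The open sets $|\Box\psi|$ and $|\Box\lnot\Box\psi|$ are disjoint by
(T$_\Box$). By (CB) and the definition of $V$, their union contains $V$.
Therefore
\[
U\subseteq|B\psi|
\quad\text{iff}\quad V\subseteq|\psi|
\quad\text{iff}\quad V\subseteq|\Box\psi|
\quad\text{iff}\quad V\cap|\Box\lnot\Box\psi|=\emptyset,
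\]
where the first step is Lemma \ref{lem:dox} and the second holds because $V$
is open. By \eqref{eq:den}, this is \eqref{eq:bel} for $\cD_V$, and Lemma
\ref{lem:tru} applies.
\end{proof}

\begin{corollary} \label{cor:fmp}
In each of the systems of Theorems \ref{thm:main}, \ref{thm:kd},
\ref{thm:ed}, and \ref{thm:cb}, an unprovable formula with $n$ subformulas is
false at a scenario of the corresponding kind in a model with at most
$2^{4n}$ points. Each system is decidable.
\end{corollary}

\begin{proof}
The set $\Sigma$ has at most $4n$ members. Up to isomorphism, and ignoring
primitive propositions that do not occur in the formula, there are only
finitely many models and scenarios of this size to inspect.
\end{proof}

\section{Conclusion and Discussion} \label{sec:dis}

The systems, their semantics, and Theorems \ref{thm:main}, \ref{thm:kd},
\ref{thm:ed}, and \ref{thm:cb} are due to Bjorndahl and \"Ozg\"un
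\cite{BO17,BO20}. We have also borrowed from their proof: the two
implications checked in the proof of Theorem \ref{thm:main} adapt the two
halves of their derivation of $B\psi\leftrightarrow K\Diamond\Box\psi$. Our
contribution is a shorter route from the axioms to a countermodel.

The earlier route passes through a translation and a canonical model.
Canonical topological models go back at least to Aiello et al.~\cite{ABB} and
remain the usual tool; see Sedl\'ar \cite{Sed} for a recent instance with a
global modality. They require Lindenbaum's lemma, and then, in the truth
lemma, a compactness or existence argument for each modality to recover a
provable implication from an inclusion between sets of worlds. In our model
that passage is \eqref{eq:inc}, which holds for \emph{all} sets of worlds by
propositional logic. This is why Lemma \ref{lem:stb}(b) is so short and
serves for both $K$ and $\Box$.

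The further theorems in \cite{BO20} draw on the relational completeness of
$\KD$, a second canonical model, and a second translation for (CB). Here they
all reduce to checking \eqref{eq:bel}. A canonical model does offer something
that ours does not, namely the simultaneous satisfaction of an infinite
consistent set. The theorems in question concern single formulas, however,
and for these the finite model gives the additional information in Corollary
\ref{cor:fmp}.

The ingredients of our construction have a long history. Restricting an
interior operator to a finite Boolean algebra, by keeping just the open
elements that lie in it, is the method of McKinsey \cite{McK} and of McKinsey
and Tarski \cite{MT}. Working with finite consistent conjunctions in place of
maximal consistent sets is familiar from Kozen and Parikh \cite{KP}. Fixing
the truth values of global formulas is the standard treatment of a universal
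modality; see Goranko and Passy \cite{GP}. The shape of the model in Theorem
\ref{thm:kd}, a set of worlds with one distinguished nonempty subset, is the
textbook one for $\KD$ \cite{FHMV}. Finally, Baltag et
al.~\cite{BBOS16,BBOS22} introduced dense-interior belief and proved
completeness and the finite model property for closely related logics of
evidence. We therefore claim no novelty for Corollary \ref{cor:fmp} in the
case of $\SEL$ or $\KD$.

\begin{thebibliography}{99}

\bibitem{ABB}
M.~Aiello, J.~van Benthem and G.~Bezhanishvili (2003):
\emph{Reasoning about space: the modal way}.
Journal of Logic and Computation 13(6), pp.~889--920.

\bibitem{BBOS16}
A.~Baltag, N.~Bezhanishvili, A.~\"Ozg\"un and S.~Smets (2016):
\emph{Justified belief and the topology of evidence}.
In: Proc.\ of WoLLIC 2016, Springer, pp.~83--103.

\bibitem{BBOS22}
A.~Baltag, N.~Bezhanishvili, A.~\"Ozg\"un and S.~Smets (2022):
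\emph{Justified belief, knowledge, and the topology of evidence}.
Synthese 200.

\bibitem{Bjo}
A.~Bjorndahl (2018):
\emph{Topological subset space models for public announcements}.
In: Jaakko Hintikka on Knowledge and Game-Theoretical Semantics, Springer.
arXiv:1302.4009.

\bibitem{BO17}
A.~Bjorndahl and A.~\"Ozg\"un (2017):
\emph{Logic and topology for knowledge, knowability, and belief (extended
abstract)}.
In: Proc.\ of TARK 2017, EPTCS 251, pp.~88--101. arXiv:1707.09978.

\bibitem{BO20}
A.~Bjorndahl and A.~\"Ozg\"un (2020):
\emph{Logic and topology for knowledge, knowability, and belief}.
Review of Symbolic Logic 13(4), pp.~748--775. arXiv:1612.02055.

\bibitem{FHMV}
R.~Fagin, J.~Y.~Halpern, Y.~Moses and M.~Y.~Vardi (1995):
\emph{Reasoning About Knowledge}. MIT Press.

\bibitem{GP}
V.~Goranko and S.~Passy (1992):
\emph{Using the universal modality: gains and questions}.
Journal of Logic and Computation 2(1), pp.~5--30.

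\bibitem{KP}
D.~Kozen and R.~Parikh (1981):
\emph{An elementary proof of the completeness of PDL}.
Theoretical Computer Science 14(1), pp.~113--118.

\bibitem{McK}
J.~C.~C.~McKinsey (1941):
\emph{A solution of the decision problem for the Lewis systems S2 and S4,
with an application to topology}.
Journal of Symbolic Logic 6(4), pp.~117--134.

\bibitem{MT}
J.~C.~C.~McKinsey and A.~Tarski (1944):
\emph{The algebra of topology}.
Annals of Mathematics 45(1), pp.~141--191.

\bibitem{Sed}
I.~Sedl\'ar (2026):
\emph{Non-classical topological evidence logic}.
In: Proc.\ of AiML 2026. arXiv:2606.31888.

\bibitem{Sta}
R.~Stalnaker (2006):
\emph{On logics of knowledge and belief}.
Philosophical Studies 128(1), pp.~169--199.

\end{thebibliography}

\end{document}
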